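# Density dependence of the electronic supershells from the many-electron Hamiltonian of a jellium sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the electronic shell and supershell structure of a neutral, homogeneous jellium sphere from the full Coulomb Hamiltonian. The number $N$ of electrons tends to infinity at a fixed, large ratio $X\propto r_s^{1/2}N^{1/3}$ of radius to screening length, which is a high-density limit. In units of the Fermi energy we obtain the ground-state energy up to $O(N^{2/13})$. This resolves the oscillating part, which is of order $N^{1/6}$ and is given by the periodic orbits of the Thomas-Fermi potential. The local-density approximation gives the same expansion. The supernodes obey a scaling law without fitted parameters. For large $X$ the $m$th node of the triangle-square beat lies at $N^{1/3}\approx7.106\,m+5.32\,r_s^{-1/2}$, while the shell oscillation moves by only $0.029\,r_s^{-1/2}$. In this limit the shift is therefore proportional to $r_s^{-1/2}$ and not to $1/r_s$.

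## I. Introduction

The abundances of simple metal clusters show electronic shells [1], whose strength is modulated by supershells [2]. In a spherical cavity the modulation comes mainly from the beat between triangular and square orbits [3]. Self-consistent calculations show the same pattern, at positions that depend on the potential near the surface [4].

Koch and Gunnarsson [5] followed the pattern through eleven densities of the homogeneous jellium model, using the local-density approximation (LDA). They found that the magic numbers hardly move, and they fitted the supernodes by a linear function of $1/r_s$, where $r_s$ is the Wigner-Seitz radius. Koch [6] explained this by expanding the classical actions in the width of a Woods-Saxon potential fitted to the numerical one. Shpatakovskaya [7] gave a semiclassical formula for an arbitrary spherical potential. These treatments take the potential as input and use the shell-correction method [8] without an error bound. They leave open what the density dependence is when nothing is fitted, and whether the supershells survive an exact treatment of exchange and correlation.

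The closest rigorous work concerns atoms. Fefferman and Seco [9] established the smooth energy through the exchange term, and Bach and Graf and Solovej [10] bounded the correlation energy to that accuracy. An oscillating term was proposed and analyzed in Ref. [11], but it is smaller than the errors in Refs. [9,10].

The present paper answers both questions in a high-density limit. Section II defines the model and states the results. Section III analyzes the one-electron levels. Section IV shows that self-consistency, exchange and correlation leave the oscillation unchanged to leading order. Section V derives the density dependence and compares it with the data of Ref. [5]. Our error bounds do not extend to metallic densities.

The radius $r_s$ is given in Bohr radii. Other lengths are in units of the cluster radius $R_0=r_sN^{1/3}$, and energies are in units of the bulk Fermi energy $k_F^2$ Ry.

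## II. Jellium spheres

### A. Model

With $k_{TF}^2=4k_F/\pi$ we define

$$\hbar=\frac1{k_FR_0}=\Big(\frac4{9\pi N}\Big)^{1/3},\qquad X=k_{TF}R_0=1.563\,r_s^{1/2}N^{1/3}.$$

The background density is $\rho_I=n_0\mathbf 1_{r<1}$ with $n_0=1/(3\pi^2\hbar^3)$. The Coulomb coupling is $\alpha=\pi X^2\hbar^3/2$. Let $D(f)=\frac12\iint f(\mathbf r)f(\mathbf r')/|\mathbf r-\mathbf r'|$. The exact energy $E$ is the bottom of the spectrum of

$$H=\sum_i\big[-\hbar^2\Delta_i-\alpha(\rho_I*r^{-1})(\mathbf r_i)\big]+\alpha\sum_{i<j}r_{ij}^{-1}+\alpha D(\rho_I)$$

for $N$ fermions of spin $\frac12$. No spatial symmetry is imposed on the wave function.

We write $E_{\rm LDA}$ for the infimum of the Kohn-Sham functional, with fractional occupations and with or without spherical symmetry. It contains Dirac exchange and a local correlation energy of at most $C[1+\ln_+(1/r_s)]$ Ry per electron in modulus. This includes the functional used in Ref. [5].

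The Thomas-Fermi potential $-u$ is the decaying solution of

$$\Delta u=\tfrac23X^2\big(u^{3/2}-\mathbf 1_{r<1}\big).\tag{1}$$

The function $u$ is unique, radial and positive, the density $\rho=n_0u^{3/2}$ has integral $N$, and $r^4u\to(18/X^2)^2$ at infinity [12].

Put $t=\ln r$, $W=r^2u$ and $L_c^2=\max W$. For angular momentum $0<L<L_c$, motion at the Fermi level is described by the integrals

$$S=\int\sqrt{W-L^2}\,dt,\qquad T=\frac12\int\frac{r^2\,dt}{\sqrt{W-L^2}},\qquad\Theta=-S'(L)=\int\frac{L\,dt}{\sqrt{W-L^2}}$$

over $W>L^2$. These are the radial action, its energy derivative and the apsidal angle. They depend on $N$ and $r_s$ only through $X$.

### B. Results

Below, $X_0$ is a sufficiently large absolute constant, and $\|x\|$ is the distance from $x$ to the nearest integer.

**Theorem 1.** *As $N\to\infty$, uniformly for $X$ in compact subsets of $[X_0,\infty)$,*

$$E=e_0(X)\,N+e_1(X)\,\hbar^{-1}+\tilde E+O(N^{2/13}),\tag{2}$$

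*where*

$$e_0N=-\tfrac25n_0\int u^{5/2}d^3r+\alpha D(\rho_I)-\alpha D(\rho),\qquad e_1=\frac1{48\pi^2}\int\Big(\frac{|\nabla u|^2}{\sqrt u}-6X^2u^2\Big)d^3r,$$

$$\tilde E=2\pi\sum_{L=\hbar(l+1/2)<L_c}\frac L{T(L)}\Big(\Big\|\frac{S(L)}{\pi\hbar}\Big\|^2-\frac1{12}\Big).\tag{3}$$

*The same expansion holds for $E_{\rm LDA}$.*

The sum (3) has the form proposed for atoms in Ref. [11].

**Theorem 2.** *For $X\ge X_0$ the angle $\Theta$ decreases strictly from $\pi$ to $\Theta_c=\Theta(L_c)$. For integers with $\Theta_c<\pi M/\nu<\pi$, let $L$ solve $\Theta(L)=\pi M/\nu$, and put $\Phi_{M\nu}=2[\nu S(L)+\pi ML]/\hbar$. Then*

$$\tilde E=\frac2{\sqrt{\pi\hbar}}\sum_{M,\nu\ge1}\frac{(-1)^{M+\nu}L}{\nu^{5/2}\,T\,|\Theta'|^{1/2}}\cos\Big(\Phi_{M\nu}+\frac\pi4\Big)+O(N^{4/27}+\mathcal R),\tag{4}$$

*where $\mathcal R=\sum_\nu\nu^{-2}\min\{(\nu\hbar)^{-1/2},\|\nu\Theta_c/\pi\|^{-1}\}$. The sum in (4) converges absolutely to a nonzero almost periodic function of $1/\hbar$.*

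The orbit term is thus of order $N^{1/6}$, which exceeds the error in (2). The quantity $\mathcal R$ matters only very close to the bifurcation of an orbit from the circular one. Formula (3) remains valid there.

The triangle $(1,3)$ and the square $(1,4)$ enter (4) with opposite signs. Following the two-orbit description of Refs. [5,6], we define the $m$th supernode by $\Phi_{14}-\Phi_{13}=2\pi m$. The phase of the shell oscillation is $(\Phi_{13}+\Phi_{14})/2$.

**Theorem 3.** *The supernodes are the solutions of $f(X)=m\,r_s^{1/2}$, where $f$ is a function fixed by (1). As $X\to\infty$,*

$$N_m^{1/3}=c_1m+[c_2+o(1)]\,r_s^{-1/2},\tag{5}$$

$$\tfrac12(\Phi_{13}+\Phi_{14})=c_3\big(N^{1/3}-[c_4+o(1)]\,r_s^{-1/2}\big).\tag{6}$$

*The terms $o(1)$ depend only on $X$. The constants are given explicitly in Sec. V and have the values $c_1=7.106$, $c_2=5.32$, $c_3=10.41$ and $c_4=0.029$.*

In the proofs, $\lesssim$ and $\asymp$ allow constants that are locally uniform in $X$. The number $\varepsilon>0$ is arbitrarily small and may change from line to line. A dot denotes $d/dt$.

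## III. Microscopic analysis

### A. Classical motion

The maximum principle and Gauss's law give $u<1$ and $u'<0$. The function $g=-\dot u/u$ satisfies

$$\dot g=g^2-g+\Pi,\qquad\Pi=\tfrac23X^2r^2(\mathbf 1_{r<1}-u^{3/2})/u.\tag{7}$$

As $X\to\infty$, the functions $u(1+z/X)$ have bounded second derivatives in $z$. Every limit is a bounded decreasing solution of $U''=\frac23(U^{3/2}-\mathbf 1_{z<0})$. The first integrals on the two half-lines determine it uniquely:

$$U'^2=\tfrac8{15}U^{5/2}-\tfrac43\big(U-\tfrac35\big)_+,\qquad U(0)=\tfrac35.\tag{8}$$

Hence $u(1+z/X)\to U(z)$ locally uniformly.

**Lemma 1.** *For $X\ge X_0$, the only critical point of $W$ is a nondegenerate maximum at some $r_c<1$. Moreover $\Theta(0^+)=\pi$, $\Theta'\le-c<0$, and $|\Theta'(L)-\Theta'(L')|\lesssim L^{-3/2}|L-L'|^{1/2}$ for $L\asymp L'$.*

*Proof.* The estimates on $u$ and $g$ in this proof are uniform in $X$.

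Outside the jellium, $y=r^4u\,(X^2/18)^2$ solves $\ddot y-7\dot y=12(y^{3/2}-y)$. By (8) it starts above $1$, and it tends to $1$. It has no maximum above $1$ and no minimum below $1$, so it decreases. Thus $g\ge4$, $g\to4$, and $\Pi=-12\sqrt y$ increases. Since $\ddot g=(2g-1)\dot g+\dot\Pi$, a positive $\dot g$ would grow without bound. Therefore $\dot g\le0$ outside.

Inside, $u\ge\frac12$, and $w=1-u$ satisfies $\frac23X^2w\le\Delta w\le X^2w$. Riccati comparison gives $w'/w\asymp X\min(1,Xr)$. By (7), $|\dot g|\lesssim X^2r^2w$ throughout, and $\dot g\asymp Xg\asymp X^2w$ for $r\ge\frac12$. For $r\le\frac12$, $g$ is exponentially small in $X$. So $g=2$ at exactly one radius $r_c$, where $w\asymp1/X$. This proves the first assertion.

Put $v=\frac12\ln(L_c^2/W)$ and $p=\dot v=g/2-1$. Subscripts $-$ and $+$ refer to the inner and outer point with a given $v$. The substitution $e^{2v}=\cos^2\varphi+(L_c/L)^2\sin^2\varphi$ gives

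$$\Theta=\int_0^{\pi/2}J(v)\,d\varphi,\qquad J=\sqrt{1-e^{-2v}}\,\Big(\frac1{p_+}-\frac1{p_-}\Big).\tag{9}$$

In the manner of Chicone's criterion for period functions [13], we differentiate:

$$J'=\frac{e^{-2v}\,(Y_+-Y_-)}{\sqrt{1-e^{-2v}}},\qquad Y=\frac1p-(e^{2v}-1)\frac{\dot p}{p^3}.$$

First let $Xv\ge C_0$, with $C_0$ large.

- At the inner point $v\le\ln(r_c/r)$ and $w\lesssim X^{-1}e^{-cX(r_c-r)}$. The second term of $Y$ is then $O\big(X(r_c-r)e^{-cX(r_c-r)}\big)$, which is small. As $1/p\le-1$, we get $Y_-\le-\frac34$.
- If the outer point lies inside the jellium, then $v\lesssim1$, $\dot p\asymp X(p+1)$ and $p\gtrsim Xv$. Hence $Y_+\ge-C/(Xv)\ge-\frac14$.
- If it lies outside, then $\dot p\le0$ and $Y_+>0$.

Now let $Xv\le C_0$. Here $w\to0$ and $w'/(Xw)\to1$ as $X\to\infty$. In the variable $z=X\ln(r/r_c)$ we therefore have $p\to e^z-1$ and $Xv\to e^z-1-z$, with all derivatives. It follows that

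$$Y\to\frac1p-\frac{2(1+p)[p-\ln(1+p)]}{p^3}=-2\int_0^1\frac{s(1-s)}{1+sp}\,ds$$

in $C^1$. The limit has a positive derivative, so $Y_+-Y_-\gtrsim\sqrt v$.

In both ranges $J'\ge ce^{-2v}$. By (9), $-\Theta'\gtrsim L^{-3}\int e^{-4v}\sin^2\varphi\,d\varphi\gtrsim1$. Also $J(\infty)=2$, which gives $\Theta(0^+)=\pi$. Finally, $J'$ and $J''$ are bounded, apart from one jump of $J'$ at the jellium edge. The angle $\varphi$ at which the jump occurs is Hölder-$\frac12$ in $\ln L$. This gives the last assertion. ∎

Let $x=S/\pi\hbar$. By Lemma 1 and van der Corput's second-derivative test, any sum of $e^{2\pi i\nu x}$ over consecutive $l$ is $O((\nu/\hbar)^{1/2})$. The Erdős-Turán inequality [14] then gives, for any $n$ consecutive values of $l$ and any interval $I$ modulo $1$,

$$\#\{l:x\in I\}=|I|\,n+O(\hbar^{-2/3}).\tag{10}$$

We also need nearby potentials and energies. Call a radial $\tilde u$ *admissible* if $|\partial_t^j(\tilde u-u)|\le cu$ for $j\le2$, with $c$ small. For such a potential and a binding energy $\kappa\ge0$, put

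$$\lambda=l+\tfrac12,\qquad\sigma=L^2=\hbar^2\lambda^2,\qquad Q=\sigma+\kappa r^2-W.$$

Define $S$, $T$ and $x$ with $-Q$ in place of $W-L^2$, so that $T=-\partial_\kappa S$. The radial equation is exactly $\hbar^2\ddot\phi=Q\phi$.

For $\kappa$ below a small constant $\kappa_0$, the function $Q$ has a single minimum $-\delta$. Suppose $\delta>0$. Since $W\asymp e^{-2|t|}$, the outer turning point has $u\asymp\sigma^2+\kappa$. At either turning point $|\dot Q|\asymp W\sqrt\delta$ and $|\ddot Q|\lesssim W$. So $Q$ is comparable to its tangent over a distance $c\sqrt\delta$. On these intervals we use $Q$ as integration variable, and elsewhere we differentiate under the integral. This gives, for $j=0,\pm2$,

$$T\asymp(\sigma^2+\kappa)^{-3/4},\qquad|\partial_\kappa\ln T|\lesssim\frac1{(\sigma^2+\kappa)\delta},\qquad\Big|\partial_\sigma\ln\int\frac{r^j\,dt}{\sqrt{-Q}}\Big|\lesssim\frac1{\sigma\delta}.\tag{11}$$

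At $\kappa=0$ let $T_a$ be the part of $T$ from $r<a$. Let $\Delta T_a$ be its change between two admissible potentials that differ by at most $\tau\ll\delta$. Then

$$\Big|\partial_\sigma\frac{T_a}T\Big|\lesssim\frac1{\sigma\delta}+\frac1{|\sigma-a^2u(a)|},\qquad|\Delta T_a|\lesssim T\Big(\frac\tau{\sigma^2\delta}\Big)^{1/2}.\tag{12}$$

The extra term in the first bound comes from the end point $r=a$. The second bound includes $a=\infty$. It holds because a turning point moves by at most a fraction $C\tau/\sigma^2\delta$ of its interval, and the singularity there is an inverse square root.

### B. Counting levels

For real $\lambda>0$, let $n(\sigma,\kappa)$ be the number of radial levels below $-\kappa$. It equals the number of zeros of the solution that decays as $t\to-\infty$.

**Lemma 2.** *For admissible potentials:*

*(a) If $\kappa\le\kappa_0$ and $\eta=\lambda^{-2/3}+(\hbar/\delta)^{2/3}$ is small, then $n=\lfloor x+\frac12+O(\eta)\rfloor$.*

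*(b) For all $\sigma>0$, $\int_0^\infty|n-x|\,d\kappa\lesssim\ln^2\hbar$. For $\kappa\le\kappa_0$, $|n-x|\lesssim|\ln\hbar|$.*

*Proof.* (a) Near a turning point, rescale $t$ by $\sqrt\delta$ and $Q$ by $W\delta$. Then $|Q'|\asymp1$, $|Q''|\lesssim1$, and the effective Planck constant is $d^{3/2}$ with $d\lesssim\eta$. Replace $Q$ by its tangent within distance $d$, and interpolate up to $2d$. The change in $Q$ is $O(d^2)$. On the Airy scale $d$ this alters the solutions, and also $S/\hbar$, by $O(d)$.

For the modified $Q$, the error-control integrand of the Langer approximation [15] vanishes on the linear piece. At distance $s>d$ it is $O(d^{3/2}s^{-3/2})$, so its integral is $O(d)$. Away from the turning points, the error-control integral $\hbar\int(|\ddot Q||Q|^{-3/2}+\dot Q^2|Q|^{-5/2})\,dt$ is $O(\eta^{3/2})$. At the minimum of $Q$, the Prüfer phases of the two decaying solutions therefore add up to $S/\hbar+\pi/2+O(\eta)$. Sturm's theorem gives (a).

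(b) The regions $|t|>\ln(C/\hbar)$ contribute $O(1)$ to $n$ and to $x$. Between them put $\mu^2=\max(-Q,\hbar^2)$ and $\tan\theta=\mu\phi/\hbar\dot\phi$. Where $-Q>\hbar^2$ we have $\dot\theta=\mu/\hbar+O(|\dot\mu|/\mu)$. Elsewhere $\dot\theta\le1$, and $\theta$ never passes a multiple of $\pi$ downwards. Each component of $\{-Q>\hbar^2\}$ on which $-Q$ reaches $2\hbar^2$ adds at least a constant to the variation of $\ln\mu$. The rest of the allowed region contributes $O(|\ln\hbar|)$ to $x$. Hence

$$|n-x|\lesssim|\ln\hbar|+\int_{-Q>\hbar^2}|\dot Q/Q|\,dt.$$

If $Q$ has one minimum, the integral is $O(|\ln\hbar|)$. In general $|\dot Q|\lesssim r^2=\partial_\kappa Q$ on this set, so integration over $\kappa$ and $t$ gives $O(\ln^2\hbar)$. ∎

Let $h=-\hbar^2\Delta-u$, including spin, and let $P$ project on its negative spectrum. Then

$$\operatorname{Tr}P=N+O(\hbar^{-5/3}),\qquad\operatorname{Tr}\mathbf 1_{[-y,0)}(h)\lesssim\hbar^{-3}y^{3/4}+\hbar^{-5/3}\quad(y\le\hbar).\tag{13}$$

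To see this, note that all but $O(\hbar^{-1/2})$ values of $l$ have $\eta\lesssim\hbar^{1/3}$. Lemma 2(b) handles the exceptions. Lemma 2(a) and (10) give $\sum4\lambda(n-x)=O(\hbar^{-5/3})$, and the midpoint rule gives $\sum4\lambda x=\int\rho+O(1/\hbar)$. By (11), $x$ changes by at most $C\hbar^{-1}\min(y/L^3,y^{1/4})$ between $\kappa=0$ and $\kappa=y$. Applying (10) on dyadic ranges of $L$ gives the second bound.

### C. Sum of the one-electron energies

The second derivative of $u$ jumps at the jellium edge, so higher-order quantization rules are not available. We use Lemma 2(a) only near the Fermi level. The remaining levels are treated at complex energy and angular momentum, where there are no turning points.

**Lemma 3.** *Uniformly over admissible potentials, the sum of the negative eigenvalues is*

$$\mathcal E[u]=-\tfrac25n_0\int u^{5/2}d^3r+\frac1{48\pi^2\hbar}\int\frac{|\nabla u|^2}{\sqrt u}\,d^3r+\tilde E[u]+O(\hbar^{-1/3-\varepsilon}).$$

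*Proof.* We have $-\mathcal E=\sum_l4\lambda F(\lambda)$ with $F=\int_0^\infty n\,d\kappa$.

*Step 1: the integral over $\lambda$.* This equals $2\hbar^{-2}\iint n\,d\sigma\,d\kappa$, taken over $[0,4]^2$. With $x$ in place of $n$ it is $\frac25n_0\int u^{5/2}$.

For $\operatorname{Im}\sigma>0$ and $\operatorname{Im}\kappa\ge0$, put $\xi=\hbar^{-1}\int\sqrt Q\,dt$, whose real part increases with $t$. Write the solution decaying at $-\infty$ as $Q^{-1/4}e^\xi Z$. Then

$$Z(t)=1+\int_{-\infty}^t\big(1-e^{2[\xi(t')-\xi(t)]}\big)\,\psi Z\,dt',\qquad\psi=-\tfrac\hbar2Q^{-1/4}\partial_t^2Q^{-1/4}.$$

The limit $Z(\infty)$ does not vanish, because $\operatorname{Im}Q>0$ excludes a solution decaying at both ends. Let $\ell=\ln Z(\infty)$, on the branch that is real at $\sigma=4$. As $\sigma$ decreases along the upper side of the real axis, the Wronskian of the two decaying solutions gains a phase $\pi$ at each level. On the real axes, therefore, $\operatorname{Im}\ell=\pi(n-x)$.

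With $\mathcal V=\int|\psi|\,dt$, iteration of the integral equation gives

$$\operatorname{Re}\ell\le2\mathcal V,\qquad\ell=\frac\hbar{32}\int\frac{\dot Q^2}{Q^{5/2}}\,dt+O(\mathcal V^2)\quad\text{for small }\mathcal V.\tag{14}$$

Let $\Gamma$ be the upper semicircle from $0$ to $4$. For $\sigma,\kappa\in\Gamma$ we have $|Q|\asymp|\sigma|+|\kappa|r^2+W$. Indeed, if either variable is near $4$, its term dominates $W$. Otherwise the three terms of $Q$ lie in a sector of opening less than $\pi$. Since $|\dot Q|+|\ddot Q|\lesssim|\kappa|r^2+W$, it follows that $\mathcal V\lesssim\hbar|\sigma|^{-1/2}$.

The same bound holds for small $\sigma$ with $|\arg\sigma-\pi/2|\le\pi/4$. Apply the Borel-Carathéodory inequality along a chain of geometrically shrinking discs in this sector. It gives $|\ell|\lesssim(\hbar^2/|\sigma|)^j$ on $\Gamma$ for $|\sigma|\lesssim\hbar^2$, with a fixed integer $j$.

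Insert the weight $[\sigma/(\sigma+\hbar^2)]^j$ into $\iint(n-x)$. By Lemma 2(b) this costs $O(\hbar^{2-\varepsilon})$. Then deform both integrations to $\Gamma$. To justify this at $\kappa=0$, first replace $\kappa r^2$ by $\kappa r^2/(1+r^2/R^2)$. Then $Q$ tends exponentially to constants, and $\ell$ has only integrable logarithmic singularities on the boundary. The bounds on $\Gamma$ are uniform in $R$, and $R\to\infty$ follows by dominated convergence. From (14),

$$\iint(n-x)\,d\sigma\,d\kappa=\frac\hbar{32\pi}\operatorname{Im}\int dt\int_\Gamma\!\int_\Gamma\frac{\dot Q^2}{Q^{5/2}}\,d\sigma\,d\kappa+O(\hbar^{2-\varepsilon}).$$

The contour integrals are elementary. Only the corner $\sigma=\kappa=0$ has an imaginary part, and it contributes

$$\frac\hbar{48\pi}\int\Big(\tfrac83u^{3/2}+8\dot u\sqrt u-\frac{2\dot u^2}{\sqrt u}\Big)dr.$$

Integrating the middle term by parts, we obtain

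$$\int4\lambda F\,d\lambda=\tfrac25n_0\int u^{5/2}d^3r-\frac1{48\pi^2\hbar}\int\frac{|\nabla u|^2}{\sqrt u}d^3r-\frac1{9\pi\hbar}\int u^{3/2}dr+O(\hbar^{-\varepsilon}).\tag{15}$$

*Step 2: the classical part of the sum.* Write $\mathcal D=\sum_l-\int d\lambda$ and

$$F_0=\int x\,d\kappa=\frac2{3\pi\hbar}\int r^{-2}(W-\sigma)_+^{3/2}dt.$$

By (11), $\hbar LF_0$ has a bounded second derivative in $L$, and its third derivative is $O(1/L\delta)$. The Euler-Maclaurin formula gives $\mathcal D(4\lambda F_0)=F_0(0)/6+O(|\ln\hbar|)$. This cancels the third term of (15).

*Step 3: deep levels.* Let $\Lambda=\hbar^{-\varepsilon}$ and $y=\Lambda/\lambda$. Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ beyond $2$. The function $\int[1-\chi(\kappa/y)]\,n\,d\kappa$ vanishes for $\lambda<\Lambda/2$. It has the form $y\operatorname{Tr}\Omega(h_\lambda/y)$, where $h_\lambda$ is the radial operator and $\Omega$ is a fixed smooth function.

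By Hardy's inequality, $\partial_\lambda^j(h_\lambda/y)$ is form-bounded by $C\Lambda^{-j}(h_\lambda+3)$. In the Helffer-Sjöstrand formula each $\lambda$ derivative thus gains $1/\Lambda$. The operator $\Omega(h_\lambda/y)$ has rank $O(1/\hbar)$, and so do its derivatives, which are limits of finite differences. The $j$th derivative of our function is therefore $O(\hbar^{-C}\Lambda^{-j})$, with $C$ independent of $j$. By Poisson summation its contribution to $\mathcal D$ is negligible. The same holds with $x$ in place of $n$, where the trace becomes a phase-space integral.

*Step 4: levels near the Fermi energy.* It remains to apply $\mathcal D$ to $4\lambda\int\chi(\kappa/y)(n-x)\,d\kappa$. By Lemma 2(b), the ranges $\lambda\lesssim\Lambda$ and $\delta\lesssim\Lambda\hbar$ contribute $O(\Lambda^3)$.

Elsewhere let $B(x)=\frac1{24}-\frac12\|x\|^2$, so that $B'(x)=\lfloor x+\frac12\rfloor-x$. By Lemma 2(a) and (11), $n-x=B'(x)$ except on a set of $\kappa$ of measure $O(\eta y)$. The resulting error is $\sum\lambda\eta y\lesssim\Lambda\hbar^{-1/3}$.

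Now integrate by parts, using $\partial_\kappa x=-T/\pi\hbar$. Repeat this on the terms in which only $\chi$ has been differentiated. Each repetition gains $\hbar/yT\lesssim1/\Lambda$. The other terms contain $\partial_\kappa T^{-1}$ and are bounded by (11). Thus

$$\int\chi B'(x)\,d\kappa=\frac{\pi\hbar}TB(x)\Big|_{\kappa=0}+O(\hbar y^{3/4}/\delta).$$

The errors add up to $O(\hbar^{-1/4-\varepsilon})$. The sum over $l$ of $4\pi LB(x)/T$ is $-\tilde E$. Its integral over $\lambda$ is $O(|\ln\hbar|)$, by one integration by parts with $\partial_\lambda x=-\Theta/\pi\asymp-1$ and (11). ∎

## IV. Many-electron analysis

Since $u=\alpha(\rho_I-\rho)*r^{-1}$, we have the identity

$$H=\alpha D(\rho_I)-\alpha D(\rho)+\sum_ih_i+\alpha\mathcal W,\qquad\mathcal W=\sum_{i<j}r_{ij}^{-1}-\sum_i(\rho*r^{-1})(\mathbf r_i)+D(\rho).$$

We show that $\mathcal W$ contributes only the smooth exchange energy.

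### A. Density matrix

We use Ivrii's pointwise Weyl law (Ref. [16], Theorem 1.1). Suppose that a Schrödinger operator in three dimensions, with Planck constant $\hbar'$, has a smooth potential $V\le-c$ in the unit ball. Near the center, its spectral projector at energy zero then equals the free one, with $V$ frozen at the midpoint, up to $O(\hbar'^{-2})$. The estimate is local: the constant depends only on bounds for $V$ in the ball.

Let $k=\sqrt u/\hbar$ and $d=|r-1|$. Write $P(\mathbf r,\mathbf r')$ for the kernel of one spin component and $P_k^0$ for the free kernel. After rescaling, the theorem gives

$$P(\mathbf r,\mathbf r')=P_k^0(\mathbf r-\mathbf r')+O(k^2/d)\qquad(kd\ge C,\ |\mathbf r-\mathbf r'|\le cd).\tag{16}$$

Moving the frozen point from the midpoint to $\mathbf r$ costs no more than this error. In addition, the density satisfies $\rho_P\lesssim\hbar^{-3}$ everywhere, by $P\le e^{-h}$ and the Feynman-Kac formula.

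By (13) and (16), the region $kd<C$ holds $O(\hbar^{-2-\varepsilon})$ electrons. Its exchange integral is controlled by the general bound $\int|P|^2|\mathbf r-\mathbf r'|^{-1}d^3r'\lesssim\rho_P/\hbar$.

Elsewhere we use (16) for $|\mathbf r-\mathbf r'|\le\sqrt{d/k}$, together with $|P_k^0|\lesssim k/|\mathbf r-\mathbf r'|^2$. The sum rule $\int|P|^2d^3r'=P(\mathbf r,\mathbf r)$ then bounds the weight at larger distances by $Ck^{5/2}d^{-1/2}$. Integration over $\mathbf r$ gives

$$\mathcal X:=\iint\frac{|P|^2}{|\mathbf r-\mathbf r'|}=\frac1{4\pi^3}\int k^4d^3r+O(\hbar^{-3-\varepsilon}),\tag{17}$$

$$s_q^2:=2\iint|P|^2\,[1-\cos\mathbf q\cdot(\mathbf r-\mathbf r')]\lesssim\min(\hbar^{-2}q+\hbar^{-5/2},\,\hbar^{-3}).\tag{18}$$

By Lemma 3 and (17), the number

$$E_*=\alpha D(\rho_I)-\alpha D(\rho)+\mathcal E[u]-\alpha\mathcal X$$

has the expansion (2). We must prove $E=E_*+O(\hbar^{-6/13})$.

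### B. Electrostatic energy of the shells

Let $\Delta N(a)=\int_{r<a}(\rho_P-\rho)$. Equation (16) alone is too weak here, because it allows an electrostatic energy larger than $\tilde E$.

**Lemma 4.** *We have $\int_0^{c/\hbar}\Delta N^2a^{-2}da\lesssim\hbar^{-10/3-\varepsilon}$. For $\hbar^{-2/15}\le a\le c/\hbar$ we have $|\Delta N|\lesssim\hbar^{-26/15-\varepsilon}$.*

*Proof.* First let $\hbar^{2/15}\le a\le\hbar^{-2/15}$. Put $\tau=\hbar^{4/3}a^{-1/2}$ and $s=C\sqrt{\tau/u(a)}$. Let $\chi_a(t)$ fall smoothly from $1$ to $0$ over a width $s$ at $t=\ln a$. Then $u\pm\tau\chi_a$ are admissible.

The variational principle gives $\pm\tau\int\chi_a\rho_P\le\mathcal E[u]-\mathcal E[u\pm\tau\chi_a]$. We insert Lemma 3. The second-order change of its first term is $O(\hbar^{-3}\tau^2a)=O(\hbar^{-1/3})$, and its gradient term changes by $O(\tau/\hbar)$. Hence

$$\pm\tau\int\chi_a(\rho_P-\rho)\le\tilde E[u]-\tilde E[u\pm\tau\chi_a]+C\hbar^{-1/3-\varepsilon}.\tag{19}$$

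We now estimate the change of $\tilde E=-4\pi\sum(L/T)B(x)$. Only terms with $L\lesssim\bar a=\min(a,1)$ change. Those with $\delta\le\hbar$ contribute $O(1)$. By (12), the change of $1/T$ contributes $O(\bar a\tau^{1/2}/\hbar)=O(\hbar^{-1/3})$.

The linear change of $x$ is $\Delta x=\pm\tau\bar T/\pi\hbar$, where $\bar T$ is an average of $T_{a'}$ over $a'\asymp a$. By (12), the nonlinear change contributes $O(\tau^{3/2}\hbar^{-2-\varepsilon})$, which is negligible. Next,

$$B(x+\Delta x)-B(x)=B'(x)\Delta x+O\big(\Delta x^2+|\Delta x|\,\mathbf 1_{\|x+1/2\|\le|\Delta x|}\big).$$

By (12), $\bar T/T\in[0,1]$ has variation $O(|\ln\hbar|)$ as a function of $l$. Partial summation and (10) bound the contribution of $B'(x)\Delta x$ by $\bar a\tau\hbar^{-5/3-\varepsilon}$. For the remainder we use (10) on dyadic ranges of $L$, together with $L^2\bar T\lesssim a$. This gives at most $(\tau^2a\hbar^{-3}+\bar a\tau\hbar^{-5/3})\hbar^{-\varepsilon}$.

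The right side of (19) is thus $O(\hbar^{-1/3-\varepsilon})$, and

$$\Big|\int\chi_a(\rho_P-\rho)\Big|\lesssim\hbar^{-5/3-\varepsilon}a^{1/2}.$$

By (16) and $\rho_P\lesssim\hbar^{-3}$, making the step sharp costs at most $\hbar^{-2-\varepsilon}s\,a^3u(a)/(s+|a-1|)$. Near the edge $s\asymp\hbar^{2/3}$, so both terms satisfy the claimed bounds.

For smaller $a$, (16) gives $|\Delta N|\lesssim a^3\hbar^{-2}$. For larger $a$, it shows that $\Delta N$ changes by at most $C\hbar^{-26/15}$. ∎

### C. Upper bound

Let $a=\hbar^{-2/5}$ and $\gamma=\zeta P\zeta$, where $\zeta$ is a smooth radial cutoff between $a$ and $2a$. The Thomas-Fermi charge beyond either radius is of exact order $\hbar^{-9/5}$. This exceeds the errors in Lemma 4 and (13). So $\operatorname{Tr}\gamma\le N$, and $P$ has $O(\hbar^{-9/5})$ electrons beyond $a$.

As $u\lesssim a^{-4}$ there, the IMS localization formula gives $\operatorname{Tr}h\gamma\le\mathcal E[u]+C\hbar^{-1/5}$. The exchange integral changes by $O(\hbar^{-14/5})$. For a radial charge, $D$ is half the integral over $r$ of the squared enclosed charge divided by $r^2$. Lemma 4 therefore gives $D(\rho_\gamma-\rho)\lesssim\hbar^{-10/3-\varepsilon}$.

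We add the missing electrons far away, at arbitrarily small cost. Lieb's variational principle [17] states that the Hartree-Fock functional of any $0\le\gamma\le1$ of trace $N$ is an upper bound for $E$. Thus

$$E\le E_*+C\hbar^{-1/3-\varepsilon}.$$

### D. Lower bound

Let $\Psi$ be a normalized $N$-electron state with one-particle density matrix $\gamma$, and let $P^\perp=1-P$. Define the excitation energy and the number of particles and holes by

$$\mathcal T=\operatorname{Tr}h(\gamma-P)\ge0,\qquad\mathcal N=\operatorname{Tr}P^\perp\gamma+\operatorname{Tr}P(1-\gamma).$$

There are at most $\mathcal T/y$ holes below $-y$. The numbers of particles and holes differ by $N-\operatorname{Tr}P$. Taking $y=\hbar^{16/11}$ in (13) gives

$$\mathcal N\lesssim\hbar^{-16/11}\mathcal T+\hbar^{-21/11}.\tag{20}$$

As in Ref. [10], we bound the gain in interaction energy in terms of $\mathcal N$. We use particle-hole operators of the kind employed for the homogeneous gas [18]. With $e_\pm=e^{\pm i\mathbf q\cdot\mathbf r}$ and $d\Gamma$ denoting second quantization, let

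$$A_q=d\Gamma(e_+)-\int e_+\rho,\qquad b_q=d\Gamma(Pe_-P^\perp),\qquad\beta_q=\|b_q\Psi\|.$$

Put $P_\pm=e_\pm Pe_\mp$ and $G_q=\operatorname{Tr}PP_\pm$, so that $s_q^2=\operatorname{Tr}P-G_q$.

The commutator $[b_q,A_q]$ equals $d\Gamma(\Xi)$, where $\Xi=P-PP_--P_+P^\perp$ and $\operatorname{Tr}\Xi P=s_q^2$. The blocks of $\Xi$ that are off-diagonal with respect to $P$ have Hilbert-Schmidt norm at most $2\sqrt{G_q}$. Those of $\gamma$ have Hilbert-Schmidt norm at most $\sqrt{\mathcal N}$. The diagonal blocks of $\gamma-P$ have total trace norm $\mathcal N$. Therefore

$$|\langle[b_q,A_q]\rangle|\ge s_q^2-C\big(\mathcal N+\sqrt{\mathcal NG_q}\big).$$

On the other hand, $\langle[b_q,b_q^*]\rangle\le s_q^2$ gives $\|b_q^*\Psi\|\le s_q+\beta_q$. Since $A_q$ is a multiplication operator, $|\langle[b_q,A_q]\rangle|\le\|A_q\Psi\|(s_q+2\beta_q)$. Combining the two bounds, we obtain

$$\|A_q\Psi\|^2\ge s_q^2-4s_q\beta_q-C\big(\mathcal N+\sqrt{\mathcal NG_q}\big).\tag{21}$$

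Here we may assume $\|A_q\Psi\|\le s_q$, as (21) is trivial otherwise.

The vector $b_q\Psi$ is the Fourier transform of $a^*(P\delta_{\mathbf r})\,a(P^\perp\delta_{\mathbf r})\Psi$, summed over spin. The creation operator has squared norm $P(\mathbf r,\mathbf r)$. Plancherel's theorem gives

$$\int\beta_q^2\,d^3q\lesssim\hbar^{-3}\mathcal N,\qquad\int G_q\,d^3q\lesssim\int\rho_P^2\lesssim\hbar^{-6}.$$

With (18), $G_q\lesssim\hbar^{-3}$ and the Cauchy-Schwarz inequality, it follows that

$$\int_{q>\hbar^{-1/2}}\big(s_q\beta_q+\sqrt{\mathcal NG_q}\big)\frac{d^3q}{q^2}\lesssim\hbar^{-5/2-\varepsilon}\sqrt{\mathcal N}.\tag{22}$$

Now split $1/r=V_K+e^{-Kr}/r$ with $K=\hbar^{-4/3}$. The Yukawa part of $\alpha\mathcal W$ is at least $-4\pi\alpha Nn_0/K^2\ge-C\hbar^{-1/3}$. The other part has expectation

$$\frac\alpha2\int\hat V_K(q)\,\big(\|A_q\Psi\|^2-N\big)\frac{d^3q}{(2\pi)^3},$$

where $0\le\hat V_K\le4\pi/q^2$ and $V_K(0)=K$.

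For $q>\hbar^{-1/2}$ we use (21). For smaller $q$ we use $\|A_q\Psi\|\ge0$, which by (18) loses only $O(1)$ compared with $s_q^2$. In $s_q^2-N=-G_q+(\operatorname{Tr}P-N)$, the first term contributes at least $-\alpha\mathcal X$. The second contributes $O(1)$, by (13). With (22),

$$\langle H\rangle\ge E_*+\mathcal T-C\big(\hbar^{-1/3}+\hbar^{5/3}\mathcal N+\hbar^{1/2-\varepsilon}\sqrt{\mathcal N}\big).\tag{23}$$

By (20), the subtracted terms are at most $\frac12\mathcal T+C\hbar^{-5/11-\varepsilon}$. Since $5/11<6/13$, this proves (2) for $E$.

### E. Local-density approximation

One Rydberg is $O(\hbar^4)$ in our units, and $R_0\asymp\hbar$ Bohr radii. The correlation term is therefore $O(\hbar|\ln\hbar|+\hbar^5\int\rho_\gamma^{4/3})$ and can be absorbed in the errors below. By Sec. IV A, the Dirac exchange energy of $\rho_P$ is $-\alpha\mathcal X+O(\hbar^{-\varepsilon})$. The spherical trial state of Sec. IV C gives the upper bound.

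For the lower bound we drop $D(\rho_\gamma-\rho)\ge0$. Let $\rho_\perp$ be the density of $P^\perp\gamma P^\perp$. From $\sqrt{\rho_\gamma}\le\sqrt{\rho_P}+\sqrt{\rho_\perp}$ we get

$$\int\big(\rho_\gamma^{4/3}-\rho_P^{4/3}\big)\lesssim\sqrt{\mathcal N}\,\Big(\int\rho_P^{5/3}+\int\rho_\perp^{5/3}\Big)^{1/2}.$$

The Lieb-Thirring inequality gives $\hbar^2\int\rho_\perp^{5/3}\lesssim\mathcal T+\mathcal N$. The gain in exchange energy is thus at most $C\hbar^{1/2}\sqrt{\mathcal N}+C\hbar^2(\mathcal T+\mathcal N)$. It is absorbed as in (23). This completes the proof of Theorem 1. ∎

## V. Scaling analysis

### A. Periodic orbits

*Proof of Theorem 2.* The monotonicity is Lemma 1. The Fourier series of (3) is

$$\tilde E=\frac2\pi\sum_{\nu\ge1}\frac{(-1)^\nu}{\nu^2}\sum_l\frac LT\cos\frac{2\nu S}\hbar.$$

The amplitude $L/T\asymp L^4$ is Lipschitz. This follows from (11) and, near $L_c$, from the smoothness of $u$ at $r_c<1$. Terms with $\nu>\hbar^{-1/2}$ contribute $O(\hbar^{-1/4})$ to either side of (4).

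For the other terms we use the truncated Poisson formula [14]. Up to $O(\ln(2+\nu))$, the sum over $l$ is the real part of

$$\sum_M\frac{(-1)^M}\hbar\int_0^{L_c}\frac LT\,e^{2i(\nu S+\pi ML)/\hbar}\,dL,\qquad\nu\Theta_c/\pi-\tfrac12<M\le\nu.$$

By Lemma 1 each phase is strictly convex. Within $w=(\hbar/\nu)^{4/9}$ of its stationary point, we freeze the amplitude and replace the phase by its quadratic approximation. By the Hölder bound on $\Theta'$, this changes the integral by $O(\nu w^{7/2}/\hbar+w^2)$. The factor $L^4$ absorbs the growth of the Hölder constant, and makes stationary points with $L\le2w$ negligible. The rest of the integral is $O(\hbar/\nu w)$, by the first-derivative test. These errors are all $O((\hbar/\nu)^{5/9})$, and their total contribution to $\tilde E$ is $O(\hbar^{-4/9})$.

Completing the Fresnel integrals gives the terms of (4). At the end point $L_c$ this changes the $M$th term by at most

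$$C\min\big\{(\nu\hbar)^{-1/2},\,|M-\nu\Theta_c/\pi|^{-1}\big\}.$$

A term with no stationary point obeys the same bound. These errors sum to $O(\mathcal R)$.

For each $\nu$ there are fewer than $\nu$ orbits, each of amplitude $O(\nu^{-5/2})$, so the series converges absolutely. The frequency $\hbar\Phi_{M\nu}=2\min_L(\nu S+\pi ML)$ increases strictly with $M$ and with $\nu$. The triangle exists for large $X$, as shown next. Its frequency lies above that of $(1,2)$ and below all others, so the series does not vanish identically. ∎

### B. Supernodes

*Proof of Theorem 3.* The products $\hbar\Phi_{M\nu}$ depend only on $X$. With $b=(9\pi/4)^{1/3}$,

$$\hbar^{-1}=bN^{1/3},\qquad\hbar X=b'r_s^{1/2},\qquad b'=\sqrt{4/\pi b}=0.8145.$$

The first assertion follows with $f=X\hbar(\Phi_{14}-\Phi_{13})/2\pi b'$.

Write $S=\int(u-L^2/r^2)_+^{1/2}dr$. For a cavity this is $S_0=\sqrt{1-L^2}-L\arccos L$. Inside the jellium $1-u\lesssim e^{-cX(1-r)}$, and near the edge $u\to U$. Dominated convergence gives, locally uniformly in $0<L<1$,

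$$X\,[S(L)-S_0(L)]\to I(L)=\int\Big[(U-L^2)_+^{1/2}-\sqrt{1-L^2}\;\mathbf 1_{z<0}\Big]dz.$$

For $0<\theta<\pi/2$, the function $S_0+\theta L$ has its minimum $\sin\theta$ at $L=\cos\theta$. Since $S$ is convex, the minimizer of $S+\theta L$ tends to $\cos\theta$. So each polygon with $\nu\ge3$ exists for large $X$, and

$$\Phi_{1\nu}=2\nu b\sin\frac\pi\nu\;N^{1/3}+\frac{2\nu\,[I_\nu+o(1)]}{b'\,r_s^{1/2}},\qquad I_\nu=I\Big(\cos\frac\pi\nu\Big).\tag{24}$$

The difference and the mean of (24) for $\nu=3,4$ give (5) and (6), with

$$c_1=\frac{2\pi}{b(4\sqrt2-3\sqrt3)},\qquad c_2=\frac{6I_3-8I_4}{bb'(4\sqrt2-3\sqrt3)},$$

$$c_3=\frac{b(4\sqrt2+3\sqrt3)}2,\qquad c_4=-\frac{3I_3+4I_4}{b'c_3}.$$

For $L^2\le\frac35$, Eq. (8) reduces $I$ to two quadratures:

$$I(L)=\sqrt{\frac{15}8}\int_{L^2}^{3/5}\frac{\sqrt{U-L^2}}{U^{5/4}}\,dU-\int_{3/5}^1\frac{\sqrt{1-L^2}-\sqrt{U-L^2}}{\sqrt{\frac8{15}U^{5/2}-\frac43U+\frac45}}\,dU.$$

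Both integrands are smooth once $\sqrt{U-L^2}$ is taken as the variable in the first. Simpson's rule gives

$$I_3=0.5324-0.2547=0.2777,\qquad I_4=0.0598-0.3304=-0.2706,$$

and hence the stated constants. ∎

The two integrals have opposite signs and almost the same size. The triangle meets the surface steeply, passes beyond the jellium edge and gains action. The square meets it at a shallower angle and loses action. These changes add in the beat and nearly cancel in the mean phase. The beat is also much slower, so the supernodes move about 180 times as far as the shell oscillation.

### C. Comparison with metallic densities

The leptodermous expansion [6] gives a shift proportional to the surface width divided by $r_s$. A width independent of density then yields the $1/r_s$ law. In the limit treated here the width is the screening length, which is proportional to $r_s^{1/2}$. This accounts for the exponent in (5).

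The supernodes of Ref. [5] have $X$ between 23 and 54, but their $r_s$ is not small. The following comparison is therefore only an extrapolation. From Cs ($r_s=5.62$) to Al ($r_s=2.07$), both tabulated nodes move by $1.90$ in $N^{1/3}$, with an uncertainty of about one shell period, or $0.6$. Equation (5) gives $1.45$. Over this range $c_2r_s^{-1/2}$ differs from a linear function of $1/r_s$ by less than $0.1$, so those data cannot separate the two exponents.

The absolute positions from (5) with $m=1,2$ are too large by $0.5$ to $1.9$. They omit finite-$r_s$ and finite-$X$ corrections. In addition, Ref. [5] locates the minima of the full envelope, to which the longer orbits in (4) also contribute.

## VI. Conclusions

We have obtained the ground-state energy of a dense jellium sphere accurately enough to resolve its shells and supershells. They are a property of the exact many-electron Hamiltonian, and the spherical LDA reproduces them to leading order. The density enters their amplitudes and frequencies only through $r_s^{1/2}N^{1/3}$. For a radius large compared with the screening length, the nodes of the triangle-square beat are shifted in parallel by $5.32\,r_s^{-1/2}$, and the shell oscillation is almost unaffected.

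We have not determined $X_0$ numerically, and the error bounds are not uniform as $X\to\infty$. The limit of large clusters at a fixed metallic density is not covered.
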